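# A differential Łojasiewicz inequality and unconditional transfer of symmetries to Colombeau solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djapić, Kunzinger and Pilipović showed that projectable, slowly increasing symmetries of a differential system preserve its Colombeau solutions. They assumed local solvability, maximal rank, a global injectivity condition and a globally invertible Jacobian minor. For polynomial systems with analytic coefficients we remove all four hypotheses, and also projectability. The proof rests on a Łojasiewicz inequality for arbitrary real-analytic PDE systems: the distance from a jet to the jets of analytic solutions is bounded by a power of finitely many differentiated residuals. For general smooth systems we prove their factorization theorem without injectivity and without a distinguished minor. Counterexamples show that the unconditional theorem fails for smooth coefficients and for non-polynomial analytic nonlinearities.

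## 1. Introduction

### Notation

All functions are real valued. The jet space $J^k$ has coordinates $z=(x,w)$, where $x\in\mathbb R^p$ and $w=(u^i_\alpha)_{1\le i\le q,\,|\alpha|\le k}$. Put $J^{-1}=\mathbb R^p$. We write $J^k(X)$ for the part of $J^k$ over an open set $X\subset\mathbb R^p$, $\pi_k$ for the projection to $J^k$, and $D_1,\dots,D_p$ for the total derivatives. Set $f[u]=f\circ j^ku$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The distance to the empty set is $+\infty$.

A smooth function on $J^k(X)$ is *slowly increasing* if each of its derivatives is bounded by a polynomial in $|w|$, locally uniformly in $x$.

We study a system of order $n\ge1$,
$$\Delta[u]=0,\qquad \Delta=(\Delta_1,\dots,\Delta_s).\tag{1}$$
It is *locally solvable* if every zero of $\Delta$ is the $n$-jet of a local smooth solution. It is *nondegenerate* if, in addition, $d\Delta$ has rank $s$ on $\{\Delta=0\}$.

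A net $(u_\varepsilon)_{0<\varepsilon\le1}$ of smooth functions on $\Omega$ is *moderate* if on each compact set each derivative is $O(\varepsilon^{-a})$ for some $a$. It is *negligible* if on each compact set each derivative is $O(\varepsilon^\infty)$, meaning $O(\varepsilon^a)$ for every $a$. The Colombeau algebra $\mathcal G(\Omega)$ consists of moderate nets modulo negligible nets. An element $U=[u_\varepsilon]\in\mathcal G(\Omega)^q$ solves (1) if $\Delta[u_\varepsilon]$ is negligible. None of the $u_\varepsilon$ need be a solution, so a classical symmetry need not preserve Colombeau solutions.

### Previous results

Kunzinger and Oberguggenberger [KO, Theorem 3.8] proved that projectable, slowly increasing symmetry groups of a nondegenerate scalar equation preserve its Colombeau solutions if some $\partial\Delta/\partial w_j$ is a nonzero constant. They also treated linear systems with a continuous homogeneous right inverse.

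The strongest result for nonlinear systems that I know is [DKP, Theorem 2.1 and Corollary 2.3]. It concerns a slowly increasing, nondegenerate system with a splitting $w=(w',w'')$, $w''\in\mathbb R^s$, such that

1. the map $(x,w)\mapsto(x,w',\Delta(x,w))$ is injective;
2. the function $1/\det(\partial\Delta/\partial w'')$ is globally defined and slowly increasing.

We call these conditions (i) and (ii). The conclusion is that the prolongation of every projectable, slowly increasing symmetry group $(g_\eta)$ satisfies
$$\Delta\circ g_\eta^{(n)}=Q(\eta,\cdot)\,\Delta,\tag{2}$$
with $Q$ smooth and each $Q(\eta,\cdot)$ slowly increasing. Hence $g_\eta$ preserves Colombeau solutions. The later infinitesimal criteria of Konjik and Kunzinger [KK] for generalized group actions also assume maximal rank, in a single chart.

### New results

Let $X_0\subset X$ be open, and let $g=(\Xi,\Phi):X_0\times\mathbb R^q\to X\times\mathbb R^q$ be smooth. We call $g$ a *classical symmetry* if it maps the graph of each local smooth solution $u$ to the graph of a solution, near every point where $x\mapsto\Xi(x,u(x))$ has invertible differential.

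Let $\Omega\subset X_0$ and $\tilde\Omega\subset X$ be open. We call $[\tilde u_\varepsilon]\in\mathcal G(\tilde\Omega)^q$ a *$g$-transform* of $[u_\varepsilon]\in\mathcal G(\Omega)^q$ if
$$g\big(y_\varepsilon(x),u_\varepsilon(y_\varepsilon(x))\big)-\big(x,\tilde u_\varepsilon(x)\big)$$
is negligible for some moderate net $y_\varepsilon:\tilde\Omega\to\Omega$ that maps each compact set into a fixed compact set for small $\varepsilon$. For a projectable transformation, where $\Xi=\Xi(x)$ is a diffeomorphism, the choice $y_\varepsilon=\Xi^{-1}$ gives the action used in [KO, DKP].

For smooth systems we use the following condition, with $\Lambda=\partial\Delta/\partial w$.

**(R)** For each compact $K\subset X$ there is $C>0$ such that
$$|\Delta|^2+\det(\Lambda\Lambda^{\mathsf T})\ge C^{-1}\langle w\rangle^{-C}\qquad\text{for }x\in K\text{ and all }w.$$

By the Cauchy–Binet formula, $\det(\Lambda\Lambda^{\mathsf T})$ is the sum of the squares of the $s\times s$ minors of $\Lambda$. Thus (ii) alone implies (R).

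**Theorem 1 (transfer).** *Let $g$ be a classical symmetry of (1), not necessarily projectable, and let $U$ be a Colombeau solution. Every $g$-transform of $U$ is a Colombeau solution in each of the following cases.*

*(a) $\Delta$ is polynomial in $u$ and its derivatives, with coefficients real-analytic on $X$, and $g$ is slowly increasing.*

*(b) $\Delta$ is polynomial in the derivatives of positive order, with coefficients real-analytic on $X\times\mathbb R^q$, and $u_\varepsilon=O(1)$ on compact sets. No growth condition is imposed on $g$.*

*(c) $\Delta$ is slowly increasing, locally solvable and satisfies (R), and $g$ is slowly increasing.*

Cases (a) and (b) involve no hypothesis on rank, injectivity or solvability. The system may be singular or overdetermined, and it may have hidden integrability conditions. In this generality the factorization (2) is false (§6). It is replaced by the next theorem, which is our main tool.

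**Theorem 2 (differential Łojasiewicz inequality).** *Let $-1\le r\le n$ and let $W\subset J^r$ be open. Suppose that the $\Delta_i$ are polynomials in the $u^j_\alpha$ with $r<|\alpha|\le n$, with coefficients real-analytic on $W$. Let $S_k\subset J^k$ be the set of all $k$-jets, at all base points, of local real-analytic solutions of (1).*

*For every $k\ge0$ and every compact $K\subset W$ there is an integer $N>k$ such that*
$$\min\{1,\operatorname{dist}(\pi_kz,S_k)\}\le N\langle z\rangle\Big(\sum_{|\beta|\le N}|D^\beta\Delta(z)|\Big)^{1/N}\tag{3}$$
*for all $z\in J^{n+N}$ with $\pi_rz\in K$.*

The choice $r=n$ covers every real-analytic system. The choice $r=-1$ gives, for polynomial systems, an estimate that is global in $u$ and its derivatives.

The qualitative antecedents of Theorem 2, over $\mathbb C$, are Ritt's theorem of zeros and approximation theorem ([Ri]; see also [PPR]) and Malgrange's generic involutivity theorem [Ma]. To my knowledge, the inequality (3) is new. It is essential that the base point may move. For example, $x^2u'=u-x$ has a formal solution at $0$ but no analytic one. There are even real polynomial PDE systems that are solvable to every finite order at a point and have no formal solution there [DL, Corollary 4.10].

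Our last theorem strictly contains [DKP, Theorem 2.1].

**Theorem 3 (factorization).** *Let $\Delta$ be slowly increasing and satisfy (R). Every slowly increasing $f$ vanishing on $\{\Delta=0\}$ can be written $f=Q\cdot\Delta$ with $Q$ slowly increasing. If (1) is also locally solvable, then (2) holds for every projectable, slowly increasing symmetry group.*

*Condition (R) is automatic for nondegenerate polynomial systems with analytic coefficients.*

## 2. Two lemmas

Fix $r\ge-1$ and a closed cube $L\subset J^r$ with nonempty interior. Let $\mathcal O$ be the ring of functions on $L$ that extend analytically to a neighbourhood of $L$. For $l\ge r$ put
$$A_l=\mathcal O[u^i_\alpha:r<|\alpha|\le l],\qquad A=\bigcup_lA_l,\qquad E_l=\{z\in J^l:\pi_rz\in L\}.$$
Elements of $A_l$ are functions on $E_l$, and the $D_j$ are commuting derivations of $A$.

We use two published results.

* The ring $\mathcal O$ is Noetherian [Fr]. Hence so is each $A_l$.
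* In the o-minimal structure $\mathbb R_{\rm an}$ of globally subanalytic sets, every definable function $[1,\infty)\to\mathbb R$ is $O(T^\mu)$ as $T\to\infty$, for some $\mu$ [vdD]. All elements of $A_l$ are definable in this structure.

The first lemma is the classical inequality of Hörmander and Łojasiewicz [Hö, Ło], in the form we need.

**Lemma 4.** *Let $F$ be a finite tuple in $A_l$, with zero set $Z\subset E_l$. There are $C>0$ and an integer $\mu\ge1$ such that*
$$\min\{1,\operatorname{dist}(z,Z)\}\le C\langle z\rangle|F(z)|^{1/\mu}\qquad(z\in E_l).$$

*Proof.* Denote the left side by $d(z)$. For $T\ge1$ set
$$\phi(T)=\sup\{1/|F(z)|:z\in E_l,\ \langle z\rangle\le T,\ d(z)\ge1/T\},$$
with $\sup\emptyset=0$. This is finite by compactness. It is also nondecreasing and definable, so $\phi(T)\le(CT)^\mu$ for all $T\ge1$, with suitable $C$ and $\mu$. If $d(z)>0$, take $T=\langle z\rangle/d(z)$. ∎

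The second lemma is a version of the Riquier–Ritt existence theorem [Ri]. We prove it in full because we need real solutions through prescribed jets, with coefficients in $\mathcal O$.

**Lemma 5.** *Let $P\subset A$ be a prime ideal stable under all $D_j$. For all sufficiently large $l$ there is $h\in A_l\setminus P$ with the following property. Suppose that $z\in E_l$ lies over the interior of $L$, that $P\cap A_l$ vanishes at $z$, and that $h(z)\ne0$. Then $z$ is the $l$-jet of a real-analytic germ $u$ with $f[u]=0$ for all $f\in P$.*

*Proof.* **Step 1: the structure of $A/P$.** Order the variables $v=u^i_\alpha$ lexicographically by $(|\alpha|,i,\alpha_1,\dots,\alpha_p)$. Each variable has finitely many predecessors. Also $v<D_jv$, and $v'<v$ implies $D_jv'<D_jv$.

For $v$ of order greater than $r$, let $A_{<v}$ be the subring generated by $\mathcal O$ and the variables below $v$. Call $v$ *principal* if its image in $A/P$ is algebraic over the fraction field of the image of $A_{<v}$. Otherwise call it *parametric*.

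For principal $v$, choose $f_v\in P\cap A_{<v}[v]$ such that reducing its coefficients modulo $P$ gives a nonzero polynomial of least possible degree. By minimality, and since the characteristic is zero,
$$\sigma_v:=\partial f_v/\partial v\notin P.$$
For $\beta\ne0$ the chain rule gives
$$D^\beta f_v-\sigma_vD^\beta v\in A_{<D^\beta v}.\tag{4}$$
Hence derivatives of principal variables are principal. By Dickson's lemma there is a finite set $\mathcal V$ of principal variables such that every principal variable is $D^\beta v$ for some $v\in\mathcal V$ and some $\beta$.

Let $l>r$ be at least the order of every element of $\mathcal V$, and put $h=\prod_{v\in\mathcal V}\sigma_v\in A_l\setminus P$. Write $B=A/P$ and $B_l=A_l/(P\cap A_l)$. By (4) and induction along the ordering, $B[1/h]$ is generated over $B_l[1/h]$ by the parametric variables of order greater than $l$. Each of these is transcendental over everything below it. Therefore $B[1/h]$ is a polynomial ring over $B_l[1/h]$ in those variables.

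**Step 2: a formal solution.** Evaluation at $z$ defines a homomorphism $B_l[1/h]\to\mathbb R$. Extend it by sending the parametric variables of order greater than $l$ to zero. This gives a homomorphism $\chi:A\to\mathbb R$ that vanishes on $P$. If $x^0$ is the base point of $z$, put
$$u^i=\sum_\alpha\chi(u^i_\alpha)\frac{(x-x^0)^\alpha}{\alpha!}.$$
This formal series has $l$-jet $z$. For $f\in A$ the chain rule gives $\partial^\beta(f[u])(x^0)=\chi(D^\beta f)$. Thus $f[u]=0$ for $f\in P$. It remains to prove convergence.

**Step 3: rescaling.** A total derivative of an element of $A_l$ is affine in the variables of order $l+1$. So by (4), for every principal $v$ of order $l+1$, the series $u$ satisfies an equation
$$v=\sum_{v'<v,\ \operatorname{ord}v'=l+1}a_{vv'}\,v'+b_v,\tag{5}$$
where $a_{vv'}$ and $b_v$ are analytic near $z\in J^l$.

Put $\kappa=l+2$ and
$$e(u^i_\alpha)=i\kappa^p+\alpha_1\kappa^{p-1}+\dots+\alpha_p.$$
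The function $e$ is strictly increasing on the variables of order $l+1$. For $\lambda>0$, replace $u^i$ by
$$\lambda^{i\kappa^p}u^i\big(x^0+(\lambda^{\kappa^{p-1}}x_1,\dots,\lambda x_p)\big).$$
This multiplies each $v$ by $\lambda^{e(v)}$. It preserves the form of (5) and multiplies the value of $a_{vv'}$ at the initial jet by $\lambda^{e(v)-e(v')}$. Taking $\lambda$ small, we may therefore assume that
$$x^0=0,\qquad \sum_{v'}|a_{vv'}(z)|\le\tfrac12\quad\text{for every such }v.$$

**Step 4: majorants.** For formal series $\phi(x)$ and $\Psi(t)$, write $\phi\ll\Psi$ if $|\partial^\beta\phi(0)|\le\Psi^{(|\beta|)}(0)$ for all $\beta$. This says that $\Psi(x_1+\dots+x_p)$ majorizes $\phi$, so the usual rules for sums, products and substitution apply.

Let $\zeta=j^lu-z$, a vector of formal series without constant term. Let $M_d$ be the largest absolute value at $0$ of a derivative of order $d$ of a component of $\zeta$. Put $Y(t)=\sum_{d\ge1}M_dt^d/d!$. Each component of $\zeta$ is $\ll Y$, and each derivative of $u$ of order $l+1$ is $\ll Y'$.

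Apply Cauchy's estimates to the coefficients of (5). For a large constant $C$ and every principal $v$ of order $l+1$, we obtain
$$v[u]\ll\Psi:=\tfrac12Y'+\frac{C(1+YY')}{1-CY}.\tag{6}$$

We claim that every first derivative $\phi$ of a component of $\zeta$ satisfies $\phi\ll\Psi$. There are two cases.

* Suppose that $\phi$ is a constant or a derivative of $u$ of order at most $l$. Then $\phi\ll C+Y\ll\Psi$, provided $C$ is large.
* Otherwise $\partial^\beta\phi(0)$ is the value of a variable of order $l+1+|\beta|$. If that variable is parametric, the value is zero. If it is principal, it equals $D^\gamma v$ with $|\gamma|=|\beta|$ and $v$ principal of order $l+1$, because the elements of $\mathcal V$ have order at most $l$. Then (6) gives the required bound.

Thus $Y'\ll\Psi$ coefficientwise, and hence
$$Y'\ll\frac{2C(1+YY')}{1-CY}.$$
Since $Y(0)=0$, the coefficient of $t^d$ on the right is a polynomial in $M_1,\dots,M_d$ with nonnegative coefficients. By induction, $Y$ is majorized by the formal solution of the corresponding equality, namely
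$$\hat Y'=\frac{2C}{1-3C\hat Y},\qquad\hat Y(0)=0.$$
This solution is analytic. Therefore $Y$ converges, and so does $u$. ∎

## 3. Proof of Theorem 2

From a sequence of counterexamples we extract a prime differential ideal. We then move the base points slightly, so that the function $h$ of Lemma 5 becomes large compared with the distance to the zero set of that ideal. The use of ultrafilters for approximation theorems goes back to [BDLD].

Suppose that (3) fails for every $N>k$, say at $z_N\in J^{n+N}$ with base point $x_N$. Put
$$\varepsilon=\varepsilon_N=\frac{\min\{1,\operatorname{dist}(\pi_kz_N,S_k)\}}{N\langle z_N\rangle}.$$
Then $0<\varepsilon\le1/N$, and
$$\langle z_N\rangle\le\varepsilon^{-1},\qquad \operatorname{dist}(\pi_kz_N,S_k)\ge\varepsilon,\qquad |D^\beta\Delta(z_N)|<\varepsilon^N\quad(|\beta|\le N).\tag{7}$$

Fix a nonprincipal ultrafilter on the indices $N$. "Almost all $N$" means all $N$ in some member of it. The inequalities below hold for almost all $N$, and constants are independent of $N$.

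The points $\pi_rz_N$ have a limit in $K$ along the ultrafilter. Take a closed cube $L\subset W$ centred at this limit, and use the notation of §2.

**Step 1: a prime differential ideal.** For each $f\in A$ there is $a$ such that, for almost all $N$, the value $f(z_N)$ is defined and $|f(z_N)|\le\varepsilon^{-a}$. Hence
$$\mathfrak p=\{f\in A:\text{for each }a,\ |f(z_N)|\le\varepsilon_N^a\text{ for almost all }N\}$$
is a proper ideal. It is prime: if $f_1,f_2\notin\mathfrak p$, then $|f_i(z_N)|>\varepsilon^{a_i}$ for some $a_i$ and almost all $N$, so $f_1f_2\notin\mathfrak p$.

Set
$$P=\{f\in A:D^\beta f\in\mathfrak p\text{ for all }\beta\}.$$
This is the kernel of the Taylor homomorphism
$$A\to(A/\mathfrak p)[[t_1,\dots,t_p]],\qquad f\mapsto\sum_\beta(D^\beta f\bmod\mathfrak p)\frac{t^\beta}{\beta!},$$
whose target is a domain. Thus $P$ is prime. It is stable under the $D_j$, and it contains every $\Delta_i$ by (7).

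Choose $l\ge\max(k,n)$ and $h$ as in Lemma 5. Let $F$ be a finite tuple generating $P\cap A_l$. Let $Z\subset E_l$ be its zero set, and let $\mu$ be given by Lemma 4. Since $h\notin P$, there is $\gamma$ with $D^\gamma h\notin\mathfrak p$. Put
$$\nu=|\gamma|,\qquad m=\mu(\nu+1).$$

**Step 2: the choice of scale.** Let $u_N$ be the polynomial map of degree at most $l+m$ with $j^{l+m}u_N(x_N)=\pi_{l+m}z_N$. By (7),
$$|j^{l+m}u_N(y)-\pi_{l+m}z_N|\le C\varepsilon^{-1}|y-x_N|\qquad(|y-x_N|\le1).\tag{8}$$
For $|y-x_N|\le\varepsilon^2$ these jets therefore have norm at most $2/\varepsilon$, and they lie over the concentric cube of half the size of $L$. We can consequently fix $c\ge1$ such that:

* $|D^\gamma h(z_N)|\ge\varepsilon^c$;
* the derivatives of order at most $m$ of $h[u_N]$ and $F[u_N]$ are bounded by $\varepsilon^{-c}$ on $|y-x_N|\le\varepsilon^2$;
* $|\nabla h|\le\varepsilon^{-c}$ on the convex set $\{\omega\in E_l:|\omega|\le3/\varepsilon\}$.

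Now set $\rho=\varepsilon^{3c+3}$.

**Step 3: a nearby jet at which $h$ is not too small.** Let $T_N(t)$ be the Taylor polynomial of degree $\nu$ of $h[u_N](x_N+t)$. Its $\gamma$-th derivative is $D^\gamma h(z_N)$. Equivalence of norms on polynomials of degree at most $\nu$, applied to $T_N(\rho\,\cdot)$, gives
$$\max_{|t|\le\rho}|T_N(t)|\ge C^{-1}\varepsilon^c\rho^\nu.$$
The Taylor remainder is at most $C\varepsilon^{-c}\rho^{\nu+1}=o(\varepsilon^c\rho^\nu)$. So there is $y_N$ with $|y_N-x_N|\le\rho$ such that $\omega_N=j^lu_N(y_N)$ satisfies
$$|h(\omega_N)|\ge C^{-1}\varepsilon^c\rho^\nu.\tag{9}$$

**Step 4: projection to $Z$.** The components of $F$ belong to $P$. Hence $|D^\beta F(z_N)|\le\rho^m$ for $|\beta|<m$, and Taylor's formula gives
$$|F(\omega_N)|\le C\varepsilon^{-c}\rho^m.$$
By Lemma 4 and the choice of $m$,
$$\min\{1,\operatorname{dist}(\omega_N,Z)\}\le C\varepsilon^{-c-1}\rho^{\nu+1}.$$
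The right side tends to zero. Thus there is $\omega_N'\in Z$, lying over the interior of $L$, with
$$|\omega_N'-\omega_N|\le C\varepsilon^{-c-1}\rho^{\nu+1}.\tag{10}$$
It follows that
$$|h(\omega_N')-h(\omega_N)|\le C\varepsilon^{-2c-1}\rho^{\nu+1}=C\varepsilon^{c+2}\rho^\nu.$$
Comparing with (9), we get $h(\omega_N')\ne0$.

By Lemma 5, $\omega_N'$ is the $l$-jet of an analytic solution of (1). So $\pi_k\omega_N'\in S_k$, and (8) and (10) give
$$\operatorname{dist}(\pi_kz_N,S_k)\le C\varepsilon^{-1}\rho+C\varepsilon^{-c-1}\rho^{\nu+1}\le C\varepsilon^{2c+2}<\varepsilon$$
for almost all $N$. This contradicts (7). ∎

## 4. Proof of Theorem 3

First work over a relatively compact open subset of $X$. All bounds below are uniform in $x$ there.

By (R), there is a function $\rho=c\langle w\rangle^{-a}$, with $c,a>0$, such that $\det(\Lambda\Lambda^{\mathsf T})\ge\rho^2$ wherever $|\Delta|<\rho$. On that set, the right inverse
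$$T=\Lambda^{\mathsf T}(\Lambda\Lambda^{\mathsf T})^{-1}$$
of $\Lambda$ and all its derivatives are polynomially bounded. The second derivatives of $\Delta$ are also polynomially bounded. After decreasing $c$ and increasing $a$, we may therefore assume that
$$|T(z)y|\le1,\qquad\|\Lambda(x,w-T(z)y)\,T(z)-I\|\le\tfrac12\tag{11}$$
whenever $|\Delta(z)|<\rho/2$ and $y\in\mathbb R^s$ satisfies $|y|\le\rho$.

For such $z$, consider the map $y\mapsto y+\Delta(x,w-Ty)$ on the ball $|y|\le\rho$. By (11) it is a contraction, and it maps the ball into its interior. Its unique fixed point $y(z)$ satisfies
$$\Delta(x,w-Ty(z))=0.$$
The implicit function theorem shows that $y(z)$ is smooth. Implicit differentiation shows inductively that its derivatives are polynomially bounded, because the only matrix to be inverted has inverse of norm at most $2$, by (11).

Put
$$H(z)=\int_0^1\Lambda(x,w-tTy(z))\,T\,dt.$$
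Then $\Delta=Hy$ and $\|H^{-1}\|\le2$. Since $f(x,w-Ty)=0$, on $\{|\Delta|<\rho/2\}$ we have
$$f=Q_0\Delta,\qquad Q_0=\Big(\int_0^1\partial_wf(x,w-tTy)\,dt\Big)TH^{-1}.$$

Choose $\theta\in C^\infty(\mathbb R)$ equal to $1$ on $(-\infty,1/16]$ and to $0$ on $[1/9,\infty)$. Set $\psi=\theta(|\Delta|^2/\rho^2)$ and
$$Q=\psi\,Q_0+(1-\psi)\frac{f\,\Delta^{\mathsf T}}{|\Delta|^2},$$
extending each term by zero. Then $Q\Delta=f$. All derivatives of $Q$ are polynomially bounded, since $|\Delta|\ge\rho/4$ on the support of $1-\psi$. A locally finite partition of unity in $x$ now gives $Q$ over all of $X$.

The data $T,y,H,\psi$ and the partition do not depend on $f$, and the formulas use $f$ only on the fibre over $x$. They therefore apply to functions defined over any open subset of $X$, and they preserve smooth dependence on parameters. Apply them to the components of $\Delta\circ g_\eta^{(n)}$. These are slowly increasing by the chain rule, and they vanish on $\{\Delta=0\}$ by local solvability. This proves (2).

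Finally, let $\Delta$ be nondegenerate and polynomial with analytic coefficients. Through each zero of $\Delta$ passes the jet graph $x\mapsto(x,w(x))$ of a solution. Differentiating $\Delta(x,w(x))=0$ gives $\partial_x\Delta=-\Lambda\,\partial_xw$. Thus $\Lambda$ itself has rank $s$ on $\{\Delta=0\}$, and $|\Delta|^2+\det(\Lambda\Lambda^{\mathsf T})$ has no zeros. Lemma 4, with $r=-1$ and $Z=\emptyset$, gives (R) on every closed cube in $X$, and hence on every compact set. ∎

## 5. Proof of Theorem 1

Let $S\subset J^n$ be the set of jets of local smooth solutions. We first show that
$$\operatorname{dist}(j^nu_\varepsilon(x),S)=O(\varepsilon^\infty)\quad\text{locally uniformly on }\Omega.\tag{12}$$

In cases (a) and (b), apply Theorem 2 with $k=n$, and with $r=-1$ or $r=0$ respectively, to $z=j^{n+N}u_\varepsilon(x)$. The points $\pi_rz$ stay in a compact set. The factor $\langle z\rangle$ is bounded by a negative power of $\varepsilon$, while
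$$D^\beta\Delta(z)=\partial^\beta(\Delta[u_\varepsilon])(x)=O(\varepsilon^\infty).$$
This gives (12).

In case (c), the jet $z=j^nu_\varepsilon(x)$ lies, for small $\varepsilon$, in the set $\{|\Delta|<\rho/2\}$ of §4. Its distance from $\{\Delta=0\}=S$ is then at most $|Ty|\le2\|T\|\,|\Delta(z)|=O(\varepsilon^\infty)$.

Now put $\delta=\det(D_j\Xi^i)$, viewed as a function on $J^n(X_0)$. The prolongation $g^{(n)}$ is defined where $\delta\ne0$. By the chain rule, its components are polynomials in $1/\delta$, the jet coordinates of positive order, and $g$ and its partial derivatives. Since $g$ is a classical symmetry,
$$\Delta(g^{(n)}z)=0\qquad\text{for }z\in S\cap J^n(X_0)\text{ with }\delta(z)\ne0.\tag{13}$$

Let $[\tilde u_\varepsilon]$ be a $g$-transform of $U$. Changing its representative, we may assume $\tilde u_\varepsilon=\Phi(y_\varepsilon,u_\varepsilon\circ y_\varepsilon)$. The net $\xi_\varepsilon=\Xi(y_\varepsilon,u_\varepsilon\circ y_\varepsilon)$ differs negligibly from the identity. Let $x$ range over a compact subset of $\tilde\Omega$, and put $z_\varepsilon=j^nu_\varepsilon(y_\varepsilon(x))$. All the following estimates are uniform in $x$.

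We have
$$\delta(z_\varepsilon)\det y_\varepsilon'(x)=\det\xi_\varepsilon'(x)\to1.$$
Since $y_\varepsilon$ is moderate, $|\delta(z_\varepsilon)|\ge\varepsilon^a$ for some $a$ and all small $\varepsilon$. Moreover, using a local inverse of $\xi_\varepsilon$,
$$g^{(n)}z_\varepsilon=j^n(\tilde u_\varepsilon\circ\xi_\varepsilon^{-1})(\xi_\varepsilon(x))=j^n\tilde u_\varepsilon(x)+O(\varepsilon^\infty).$$

By (12), choose $z_\varepsilon'\in S$ with $z_\varepsilon'-z_\varepsilon=O(\varepsilon^\infty)$. On the segment between these points, each derivative of $g$ is bounded by a negative power of $\varepsilon$. This follows from slow increase in cases (a) and (c), and from compactness in case (b). Hence $|\delta|\ge\varepsilon^a/2$ on the segment, and the differential of $g^{(n)}$ is bounded there by a negative power of $\varepsilon$. Therefore
$$j^n\tilde u_\varepsilon(x)=g^{(n)}z_\varepsilon'+O(\varepsilon^\infty).$$

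The differential of $\Delta$ has the same kind of bound between these last two points. By (13) and the mean value theorem, $\Delta[\tilde u_\varepsilon](x)=O(\varepsilon^\infty)$. A moderate net that is $O(\varepsilon^\infty)$ uniformly on compact sets is negligible [GKOS, Theorem 1.2.3]. So $[\tilde u_\varepsilon]$ is a solution. ∎

## 6. Examples and sharpness

**Equations outside the earlier theorem.** For $p\ge2$, consider the eikonal equation $|\nabla u|^2=1$ and the Monge–Ampère equation $\det\nabla^2u=1$. Both are nondegenerate, and polynomial solutions give local solvability. Both violate (ii) for every choice of $w''$, because $\Lambda=0$ at $w=0$. Theorems 1 and 3 apply to them. The equation $\det\nabla^2u=0$ does not have maximal rank, and Theorem 1(a) still applies.

In the remaining examples $p=1$ and the unknowns are $u,v$.

**Factorization can fail in case (a).** Let $\Delta=u_x^2+v_x^{2d}$ with $d\ge2$. The solutions are the constants, so rotations $g_\eta$ of the $(u,v)$-plane are symmetries. On $(u,v)=(0,\tau x)$ we have $\Delta=\tau^{2d}$, and all its total derivatives of positive order vanish. On the other hand,
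$$\Delta\circ g_\eta^{(1)}\ge\tau^2\sin^2\eta.$$
If $\sin\eta\ne0$, letting $\tau\to0$ shows that $\Delta\circ g_\eta^{(1)}$ is not a combination of the $D^\beta\Delta$ with locally bounded coefficients. The same jets force $N\ge2d$ in (3) for $k=1$, so there is no universal exponent.

**The derivatives in (3) are necessary.** The system $\Delta=(u,\ u_x-v)$ has only the zero solution. Yet $\Delta$ vanishes at jets with $u=0$ and $u_x=v=1$.

**Analytic coefficients cannot be replaced by smooth ones.** Let
$$\Delta=\big((xv-1)^2+e^{-1/x^2}\big)u_x,$$
with the exponential extended by zero at $x=0$. The first factor is everywhere positive. So the equation is nondegenerate, satisfies (i), and has the symmetry group $(u,v)\mapsto(u,e^\eta v)$.

Choose a smooth $\phi$ with $\phi'\in C_c^\infty(1,2)$ and $\int\phi'=1$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $\psi(t)=1/t$ on $[1,2]$. Put
$$u_\varepsilon=\phi(x/\varepsilon),\qquad v_\varepsilon=\varepsilon^{-1}\psi(x/\varepsilon).$$
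The residual is $e^{-1/x^2}u_\varepsilon'$. It is supported in $[\varepsilon,2\varepsilon]$ and is negligible. After the transformation the residual is
$$\big((e^\eta-1)^2+e^{-1/x^2}\big)u_\varepsilon',$$
which converges to $(e^\eta-1)^2$ times the Dirac measure. Thus no nonidentity element of the group preserves Colombeau solutions.

**Polynomiality in (a) and boundedness in (b) cannot be dropped.** The equation $e^{-v^2}u_x=0$ is analytic, slowly increasing and nondegenerate. It has the symmetry group $(u,v)\mapsto(u,v+\eta u)$ and the Colombeau solution $u_\varepsilon=x/\varepsilon^2$, $v_\varepsilon=1/\varepsilon$. For $\eta\ne0$, the transformed residual equals $\varepsilon^{-2}$ at $x=-\varepsilon/\eta$.

Each of the last two examples also shows that (R) cannot simply be omitted from Theorem 1(c) or Theorem 3.
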